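\documentclass[letterpaper, 10 pt, conference]{ieeeconf}
\usepackage{amsmath}
\usepackage{amssymb}

\title{\LARGE \bf An Equitable Partition Approach to Noncommutative
Decompositions of Complete Graphs into Primitive Strongly Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\maketitle

\begin{abstract}
We study partitions of the edges of a complete graph into strongly regular
graphs. With at most three graphs the adjacency matrices must commute, and the
noncommuting examples known to us all contain an imprimitive graph. We show that
primitivity does not force commutativity: for every power of two $q\geq 4$,
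infinitely many complete graphs split into $q+1$ primitive strongly regular
graphs, $q$ of which are pairwise noncommuting. In particular, five graphs
suffice. The proof enlarges a small decomposition along an equitable partition,
in a way that makes every graph primitive and preserves the action transverse to
the partition. Finally, we prove that five is the minimum among decompositions
with a partition of this kind.
\end{abstract}

\section{Introduction}

Strongly regular graphs connect finite geometry, design theory and coding theory
\cite{bvm}. Their spectra severely restrict the ways in which several of them
can share a vertex set. The standard illustration is that $K_{10}$ cannot be
split into three Petersen graphs \cite{schwenk}, an argument that was extended
to other triples of isomorphic strongly regular graphs in
\cite{rowlinson,michael}. Following van Dam \cite{vandam}, a partition of the
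edges of a complete graph into spanning strongly regular graphs is called a
\textit{strongly regular decomposition}. Most examples come from symmetric
association schemes, where the adjacency matrices commute.\\

In several situations this structure is unavoidable. It is proved in
\cite{vandam} that a decomposition into three strongly regular graphs is an
amorphic association scheme. The same holds for any number of graphs if all have
Latin square type, or all have negative Latin square type. Non-amorphic
decompositions into primitive graphs are constructed in \cite{vandam,ikuta}, but
these are again commutative. Further commutative constructions appear in
\cite{kss,dkx}. Noncommutative decompositions do exist: $K_6$ splits into two
triangles and three perfect matchings, and Muzychuk, Reichard and Klin
\cite{mrk} give an infinite family with four graphs, three of which are
primitive. However, their fourth graph is a disjoint union of cliques. To our
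knowledge, every noncommutative example in the literature contains an
imprimitive graph. This leaves the question of whether a decomposition into
primitive strongly regular graphs must commute.\\

In this paper, we answer the question in the negative. We construct infinitely
many noncommutative decompositions into $d$ primitive strongly regular graphs
for each $d=2^j+1$ and each $d=2^j+3$, where $j\geq 2$. We start from a small
decomposition, the \textit{seed}, in which all graphs but one are unions of
cliques. We then combine many copies of the seed into a large decomposition in
which no graph is imprimitive.\\

The seed must have a vertex partition that is equitable for all of its graphs at
once, and whose classes are cliques in one of them. Such a partition splits every
adjacency matrix into a quotient block and a transverse block. Our construction
changes the two blocks differently. It enlarges the quotient block, which raises
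the degrees enough to make the graphs connected. It only repeats and rescales the
transverse block, which is where commutativity fails.\\

The way we combine the copies, by means of an affine space and a Steiner system,
is due to Wallis \cite{wallis}. It was developed by Fon-Der-Flaass \cite{fdf} and
Muzychuk \cite{muzychuk}, and it is also the basis of the examples in \cite{mrk}.
Here we apply it with a whole decomposition placed on each block of the Steiner
system. Our seeds come from the generalized quadrangles of Ahrens and Szekeres
\cite{as} and Hall \cite{hall}; see also \cite{pt}.\\

Section II contains the definitions and computes the eigenvalues imposed by the
partition. Section III proves the lifting theorem. Section IV constructs the
seeds and deduces the existence results. Section V describes the algebra that
the examples generate, and shows that four graphs are not enough when a partition
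of our type is present.

\section{Strongly Regular Decompositions}

All graphs are finite and simple. We write $I$ for the identity matrix, $J$ for
the all-ones matrix and $\one$ for the all-ones vector. Consider a $k$-regular
graph that is neither complete nor edgeless. It is \textit{strongly regular} if
its adjacency matrix $A$ has at most two eigenvalues on $\one^\perp$. We use the
following standard facts \cite[Chapter 1]{bvm}. There are then exactly two such
eigenvalues, $r\geq 0>s$, and
\begin{equation}\label{eq:srg}
(A-rI)(A-sI)=\mu J,\qquad \mu=k+rs.
\end{equation}
Two nonadjacent vertices have $\mu$ common neighbors, and two adjacent vertices
have $\lambda=\mu+r+s$. The \textit{parameters} of the graph are its order, $k$,
$\lambda$ and $\mu$. The complement is also strongly regular. The graph is
\textit{primitive} if it and its complement are connected, which is equivalent
to
\begin{equation}\label{eq:primitive}
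\mu>0\quad\text{and}\quad r>0.
\end{equation}

Let $\mathcal{D}=(G_0,G_1,\ldots,G_e)$ be a strongly regular decomposition of the
complete graph on a set $V$, with adjacency matrices $A_0,\ldots,A_e$. We call
$\mathcal{D}$ \textit{primitive} if each $G_c$ is primitive, and
\textit{commutative} if the matrices $A_c$ commute with each other. The graph
\begin{equation}
G_+=G_1\cup\cdots\cup G_e,\qquad A_+=A_1+\cdots+A_e,
\end{equation}
is the complement of $G_0$. Hence we may check strong regularity and primitivity
on $G_+$ instead of $G_0$.\\

We say that a partition of $V$ into $v\geq 2$ classes $O_1,\ldots,O_v$ of a
common size $N\geq 2$ is \textit{uniform} for $\mathcal{D}$ if, for
$c=1,\ldots,e$, there is an integer $h_c\geq 1$ with the following property.
Every vertex has no $G_c$-neighbor in its own class, and exactly $h_c$ of them in
each other class. In the terminology of \cite[Section 9.3]{godsil}, the partition
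is equitable for $G_c$, with quotient matrix $h_c(J-I)$. The same is then true
for $G_+$, with $h_+=h_1+\cdots+h_e\leq N$.\\

A uniform partition gives an orthogonal splitting
\begin{equation}
\R^V=\mathcal{U}\oplus\mathcal{T}.
\end{equation}
Here $\mathcal{U}$ consists of the vectors that are constant on each class, and
the \textit{transverse space} $\mathcal{T}$ consists of those with zero sum on
each class. The matrix $A_c$ acts on $\mathcal{U}$ as its quotient matrix and,
being symmetric, it also preserves $\mathcal{T}$. The quotient matrices commute.
Therefore two of the matrices $A_1,\ldots,A_e$ commute if and only if they
commute on $\mathcal{T}$.\\

\begin{lemma}\label{lem:spectrum}
Let $\mathcal{D}$ be a strongly regular decomposition with a uniform partition,
and let $c\in\{1,\ldots,e,+\}$. Then $G_c$ has degree $h_c(v-1)$, and its
eigenvalues on $\one^\perp$ are the integers
\begin{equation}\label{eq:eigs}
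s_c=-h_c,\qquad r_c=\frac{(v-1)(N-h_c)}{N-1}.
\end{equation}
The multiplicity of $r_c$ on $\one^\perp$ is
\begin{equation}\label{eq:mult}
f_c=\frac{h_c\,v(N-1)}{r_c+h_c}.
\end{equation}
\end{lemma}

\begin{proof}
The quotient matrix gives the degree and the negative eigenvalue $-h_c$. Applying
\eqref{eq:srg} to $\one$, we obtain
\begin{equation*}
\big(h_c(v-1)-r_c\big)\,h_cv=h_c(v-1-r_c)\,vN,
\end{equation*}
and solving for $r_c$ gives \eqref{eq:eigs}. As a rational eigenvalue of an
integer matrix, $r_c$ is an integer. The trace of $A_c+h_cI$ is
$h_cvN=h_cv+f_c(r_c+h_c)$, which gives \eqref{eq:mult}.
\end{proof}

\section{Lifting to Primitive Decompositions}

Let $\mathcal{S}=(H_0,\ldots,H_e)$ be a strongly regular decomposition, not
necessarily primitive, with adjacency matrices $B_c$. Suppose that it has a
uniform partition into $b$ classes of size $Q$, with constants $g_1,\ldots,g_e$
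and $g_+=g_1+\cdots+g_e$. We call $\mathcal{S}$ a \textit{seed} if it satisfies
the following condition.\\

\begin{assumption}\label{as:seed}
$Q$ is a prime power, $b\leq Q$, and $g_+<Q$.\\
\end{assumption}

We identify the vertex set of the seed with $\{1,\ldots,b\}\times\F_Q$, so that
the first coordinate gives the class. For an integer $n\geq 2$, put
\begin{equation}\label{eq:sizes}
m=Q^{n-1},\quad \rho=\frac{Q^n-1}{Q-1},\quad v=1+(b-1)\rho.
\end{equation}
A \textit{Steiner system} $S(2,b,v)$ is a set of $v$ points with a family of
$b$-element blocks, such that any two points lie in exactly one block. Each point
then lies in $\rho$ blocks. Wilson's theorem \cite{wilson} states that, for fixed
$b$, such a system exists for all sufficiently large $v$ satisfying
$(b-1)\mid(v-1)$ and $b(b-1)\mid v(v-1)$.\\

Given an $S(2,b,v)$ on $\{1,\ldots,v\}$, we make two choices. First, for each
block $L$, we choose a bijection $\iota_L:L\rightarrow\{1,\ldots,b\}$. Second,
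for each point $i$, we choose pairwise non-proportional nonzero linear forms
\begin{equation*}
\varphi_{i,L}:\F_Q^n\rightarrow\F_Q,
\end{equation*}
one for each block $L$ containing $i$. This is possible because there are
exactly $\rho$ nonzero forms up to scalars. Let
\begin{equation*}
V=\{1,\ldots,v\}\times\F_Q^n,\qquad O_i=\{i\}\times\F_Q^n.
\end{equation*}
Each block $L$ determines a map from $L\times\F_Q^n$ to the vertices of the seed,
\begin{equation}
\pi_L(i,x)=\big(\iota_L(i),\varphi_{i,L}(x)\big).
\end{equation}
For $c=1,\ldots,e$, we join $(i,x)$ and $(j,y)$ in $G_c$ when $i\neq j$ and
$\pi_L(i,x)$, $\pi_L(j,y)$ are adjacent in $H_c$, where $L$ is the block
containing $i$ and $j$. These graphs are edge-disjoint, and $G_0$ consists of all
remaining edges. We call $\mathcal{D}=(G_0,\ldots,G_e)$ a \textit{lift} of
$\mathcal{S}$.\\

\begin{theorem}\label{thm:lift}
Let $\mathcal{S}$ be a seed. Then lifts of $\mathcal{S}$ exist for infinitely
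many $n$, and every lift is a primitive strongly regular decomposition. The
partition $O_1,\ldots,O_v$ is uniform for it, with $h_c=mg_c$. Its transverse
space is an orthogonal sum of copies of the transverse space of $\mathcal{S}$, on
each of which $A_c$ acts as $mB_c$ for $c=1,\ldots,e$. In particular, for
$1\leq c,c'\leq e$,
\begin{equation}\label{eq:commute}
A_cA_{c'}=A_{c'}A_c\ \Leftrightarrow\ B_cB_{c'}=B_{c'}B_c.
\end{equation}
\end{theorem}

\begin{proof}
We begin with existence. Let $p$ be the prime dividing $Q$, and write $b=p^tb'$
with $p\nmid b'$. Since $b\leq Q$, we have $p^t\mid Q$. As $Q$ is coprime to
$b'(Q-1)$, there are infinitely many $n$ with
\begin{equation*}
Q^{n-1}\equiv 1\pmod{b'(Q-1)}.
\end{equation*}
For these $n$, the number $\rho-1=Q(Q^{n-1}-1)/(Q-1)$ is divisible by $Qb'$, and
hence by $b$. It follows from \eqref{eq:sizes} that $b\mid v$ and
$(b-1)\mid(v-1)$. Wilson's theorem applies once $n$ is large.

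Now fix a lift. The forms have two properties that we need:
\begin{enumerate}
\item[(a)] every fiber of $\varphi_{i,L}$ has $m$ elements;
\item[(b)] if $L\neq L'$ both contain $i$, then $\varphi_{i,L}$ takes every
value equally often on each fiber of $\varphi_{i,L'}$.
\end{enumerate}
By (a), a vertex has $mg_c$ neighbors in $G_c$ in each class other than its own.
It has none in its own class, so the partition is uniform.

We next describe $\mathcal{T}$. Let $\mathcal{T}_{\mathcal{S}}$ be the transverse
space of the seed. For $u\in\mathcal{T}_{\mathcal{S}}$ and a block $L$, define
$u^L\in\R^V$ by
\begin{equation}
u^L(i,x)=\left\{\begin{array}{ll}
u(\pi_L(i,x)), & i\in L,\\
0, & i\notin L.
\end{array}\right.
\end{equation}
By (a), we have $u^L\in\mathcal{T}$ and $\|u^L\|^2=m\|u\|^2$. Thus these vectors
form a subspace $\mathcal{T}_L\subseteq\mathcal{T}$ of dimension $b(Q-1)$.

Two distinct blocks $L$ and $L'$ share at most one point $i$. On $O_i$, a vector
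in $\mathcal{T}_{L'}$ is constant on each fiber of $\varphi_{i,L'}$, while by (b)
a vector in $\mathcal{T}_L$ has zero sum on each such fiber. Hence
$\mathcal{T}_L\perp\mathcal{T}_{L'}$. There are $v\rho/b$ blocks, so the
dimensions add up to
\begin{equation*}
v\rho(Q-1)=v(Q^n-1)=\dim\mathcal{T}.
\end{equation*}
Therefore $\mathcal{T}=\bigoplus_L\mathcal{T}_L$.

We claim that
\begin{equation}\label{eq:intertwine}
A_cu^L=m(B_cu)^L,\qquad c=1,\ldots,e.
\end{equation}
To see this, evaluate both sides at a vertex $(j,y)$. If $j\in L$, its
$G_c$-neighbors in $L\times\F_Q^n$ are exactly the preimages under $\pi_L$ of the
$H_c$-neighbors of $\pi_L(j,y)$. Each of the latter has $m$ preimages, so the two
sides agree. If $j\notin L$, let $i\in L$ and let $L'\neq L$ be the block
containing $i$ and $j$. The $G_c$-neighbors of $(j,y)$ in $O_i$ form a union of
fibers of $\varphi_{i,L'}$, and $u^L$ has zero sum on each of them. Both sides
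then vanish. This proves \eqref{eq:intertwine}, and \eqref{eq:commute} follows.

It remains to prove strong regularity and primitivity. Let
$c\in\{1,\ldots,e,+\}$, and note that \eqref{eq:intertwine} also holds for $c=+$
by summation. By Lemma \ref{lem:spectrum}, every eigenvalue of $B_c$ on
$\mathcal{T}_{\mathcal{S}}$ is either $-g_c$ or
\begin{equation}
\theta_c=\frac{(b-1)(Q-g_c)}{Q-1}.
\end{equation}
Since $1\leq g_c\leq g_+<Q$, we have $0<\theta_c\leq b-1$. By
\eqref{eq:intertwine}, every eigenvalue of $A_c$ on $\mathcal{T}$ is $m\theta_c$
or $-mg_c$. On $\mathcal{U}\cap\one^\perp$, the matrix $A_c$ is the scalar
$-mg_c$. The graph $G_c$ is regular and is neither complete nor edgeless, so it
is strongly regular, with
\begin{equation}\label{eq:liftpar}
k_c=mg_c(v-1),\quad r_c=m\theta_c>0,\quad s_c=-mg_c.
\end{equation}
Finally, $\rho>m$ because $n\geq 2$, and so
\begin{equation}
\mu_c=k_c+r_cs_c=mg_c\big((b-1)\rho-m\theta_c\big)>0.
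\end{equation}
By \eqref{eq:primitive}, the graphs $G_1,\ldots,G_e,G_+$ are primitive. Hence so
is $G_0$.
\end{proof}

\section{Seeds from Hyperovals}

Throughout this section, $q\geq 4$ is a power of two, and
$\chi(t)=(-1)^{\Tr(t)}$, where $\Tr:\F_q\rightarrow\F_2$ is the trace. We fix a
set $\Omega\subset\F_q^2$ of $q+2$ points that meets every affine line in zero or
two points. To obtain one, take a conic together with its nucleus in the
projective plane of order $q$. This is a hyperoval, and it has $q(q-1)/2$
external lines, any one of which may serve as the line at infinity.\\

\textit{Example 1: A Seed with $q+1$ Graphs}

Write $\F_q=\{t_1,\ldots,t_q\}$, and take $\Omega\times\F_q^2$ as the vertex set.
For $c=1,\ldots,q$, we join $(a,x)$ and $(a',y)$ in $H_c$ when
\begin{equation}\label{eq:seed}
a\neq a'\quad\text{and}\quad x+t_ca=y+t_ca'.
\end{equation}
For $a\neq a'$, at most one $c$ satisfies this equation, so the graphs are
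edge-disjoint. Let $H_0$ consist of the remaining edges. Geometrically, $H_+$ is
the collinearity graph of a generalized quadrangle of order $(q+1,q-1)$, and each
$H_c$ is a spread of lines. We verify the properties that we need directly.

The classes $\{a\}\times\F_q^2$ form a uniform partition with
\begin{equation*}
b=q+2,\quad Q=q^2,\quad g_c=1,\quad g_+=q,
\end{equation*}
and these numbers satisfy Assumption \ref{as:seed}. Each of $H_1,\ldots,H_q$ is a
disjoint union of $q^2$ cliques of size $q+2$, and is therefore strongly regular.

To treat $H_+$, for each $\xi\in\F_q^2$ consider the space of vectors
\begin{equation*}
(a,x)\mapsto u(a)\chi(\xi\cdot x),\qquad u\in\R^\Omega.
\end{equation*}
The space with $\xi=0$ consists of the vectors that are constant on the classes.
The other spaces sum to the transverse space. By \eqref{eq:seed}, each space is
invariant, and $B_c+I$ acts on the coordinate vector $u$ as the matrix
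\begin{equation}\label{eq:rankone}
w_cw_c^T,\qquad\text{where }w_c(a)=\chi(t_c\,\xi\cdot a).
\end{equation}
Fix $\xi\neq 0$. The map $a\mapsto\xi\cdot a$ is two-to-one from $\Omega$ onto a
set $Z\subset\F_q$ with $|Z|=q/2+1$. Let $M$ be the permutation matrix that
exchanges the two points of each fiber. Since $\sum_cw_c(a)w_c(a')$ equals $q$
when $\xi\cdot a=\xi\cdot a'$, and is zero otherwise,
\begin{equation}\label{eq:frame}
\sum_{c=1}^q w_cw_c^T=q(I+M).
\end{equation}
Thus $B_+$ acts as $qM$, with eigenvalues $\pm q$. Its quotient matrix
contributes only the eigenvalue $-q$ on $\one^\perp$. Hence $H_+$ and $H_0$ are
strongly regular, and we have a seed.

Finally, let $c\neq c'$. Then
\begin{equation}\label{eq:inner}
w_c^Tw_{c'}=2\sum_{z\in Z}\chi\big((t_c+t_{c'})z\big).
\end{equation}
The sum has an odd number of terms, so it is nonzero. Its terms do not all have
the same sign, because each sign occurs for only $q/2$ elements of $\F_q$.
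Therefore $w_c$ and $w_{c'}$ are neither orthogonal nor parallel. It follows that
$w_cw_c^Tw_{c'}w_{c'}^T$ is not symmetric, and so $B_cB_{c'}\neq B_{c'}B_c$.
Theorem \ref{thm:lift} now gives our main existence result.\\

\begin{corollary}\label{cor:main}
For every power of two $q\geq 4$, infinitely many complete graphs have a
decomposition into $q+1$ primitive strongly regular graphs $G_0,\ldots,G_q$ such
that no two of $A_1,\ldots,A_q$ commute. The number of vertices is $q^2mv$, where
\begin{equation*}
m=q^{2n-2},\qquad v=1+\frac{q^{2n}-1}{q-1}.
\end{equation*}
Each of $G_1,\ldots,G_q$ has degree $m(v-1)$ and eigenvalues $(q+1)m$ and $-m$ on
$\one^\perp$. Their union has eigenvalues $\pm qm$ on $\one^\perp$.
\hfill$\blacksquare$\\
\end{corollary}

\textit{Example 2: Five Primitive Graphs}

Take $q=4$ and $n=3$, so that $m=256$ and $v=1366$. An $S(2,6,v)$ exists for every
$v>801$ with $v\equiv 1$ or $6\pmod{15}$ \cite{abel}, which includes $v=1366$.
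The lift consists of four pairwise noncommuting graphs with parameters
\begin{equation*}
(5595136,\ 349440,\ 22784,\ 21760),
\end{equation*}
together with the complement of a graph with parameters
\begin{equation*}
(5595136,\ 1397760,\ 349184,\ 349184).
\end{equation*}

\textit{Example 3: A Seed with $q+3$ Graphs}

The dual quadrangle gives a commutative seed, which becomes noncommutative after
a local change. Take $\F_q\times\F_q^2$ as the vertex set. For $a\in\Omega$, let
$H_a$ join two vertices when their difference is a nonzero multiple of $(1,a)$.
The classes $\{z\}\times\F_q^2$ form a uniform partition with
\begin{equation*}
b=q,\quad Q=q^2,\quad g_a=1,\quad g_+=q+2,
\end{equation*}
so Assumption \ref{as:seed} holds. Each $H_a$ is a disjoint union of cliques of
size $q$. The union $H_+$ is a Cayley graph, and its eigenvalue on the nontrivial
character $(z,x)\mapsto\chi(\eta z+\xi\cdot x)$ is
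\begin{equation*}
q\,|\{a\in\Omega:\xi\cdot a=\eta\}|-(q+2)\ \in\ \{q-2,\,-q-2\}.
\end{equation*}
Hence $H_+$ and its complement $H_0$ are strongly regular.

Now choose distinct $a,a',a''\in\Omega$. They are not collinear, so the vectors
$(1,a)$, $(1,a')$, $(1,a'')$ are linearly independent. Let $\Pi$ be the plane
spanned by the first two. Inside $\Pi$, exchange the edges of $H_a$ with those of
$H_{a'}$. Each of the two modified graphs is still a disjoint union of cliques
that meet every class once, and $H_+$ is unchanged. So we still have a seed.

In the new seed, the vertex $(1,a')+(1,a'')$ is reached from $0$ by an $H_a$-edge
followed by an $H_{a''}$-edge. In the opposite order, the first edge leaves
$\Pi$, so the walk ends at a linear combination of $(1,a'')$ and $(1,a)$. It
cannot end at $(1,a')+(1,a'')$. Thus $B_aB_{a''}\neq B_{a''}B_a$, and Theorem
\ref{thm:lift} gives the following.\\

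\begin{corollary}\label{cor:second}
For every power of two $q\geq 4$, infinitely many complete graphs have a
noncommutative decomposition into $q+3$ primitive strongly regular graphs.
\hfill$\blacksquare$\\
\end{corollary}

For $q=4$ and $n=2$ we need an $S(2,4,52)$. It exists, since an $S(2,4,v)$ exists
whenever $v\equiv 1$ or $4\pmod{12}$ \cite{abel}. We obtain a decomposition of
$K_{13312}$ into six graphs with parameters $(13312,816,80,48)$ and the
complement of a graph with parameters $(13312,4896,1760,1824)$.

\section{Commutativity Analysis}

We first measure how far the decompositions of Corollary \ref{cor:main} are from
being commutative. We then show that their parameters alone rule out
commutativity. The same method shows that the number of graphs cannot be lowered
to four while keeping a uniform partition.

\subsection{The Generated Algebra}

A decomposition is a \textit{Jordan scheme} if the span of $I,A_0,\ldots,A_e$ is
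closed under $(X,Y)\mapsto XY+YX$. The noncommutative decompositions into four
graphs in \cite{mrk} have this property. Ours do not.\\

\begin{theorem}\label{thm:algebra}
Let $\mathcal{D}$ be a lift of the seed in Example 1. The algebra generated by
$I,A_0,\ldots,A_q$ maps onto the algebra of all real matrices of order $q/2+1$.
Moreover, $\mathcal{D}$ is not a Jordan scheme.
\end{theorem}

\begin{proof}
Fix $\xi\neq 0$, and let $W$ be the span of the vectors $w_c$ in
\eqref{eq:rankone}. By \eqref{eq:frame}, $\dim W=q/2+1$, and
$\sum_cw_cw_c^T=2qI$ on $W$. By \eqref{eq:intertwine}, the space $\mathcal{T}$
contains an invariant copy of $W$ on which $A_c+mI$ acts as $mw_cw_c^T$. On this
copy, $A_0=-I-A_+$. Hence the restrictions of $I,A_0,\ldots,A_q$ span the same
space as the $q$ matrices $w_cw_c^T$.

All inner products $w_c^Tw_{c'}$ are nonzero. The products of these matrices
therefore give every $w_cw_{c'}^T$, and these span all linear operators on $W$.
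Similarly, the symmetrized products give every $w_cw_{c'}^T+w_{c'}w_c^T$, and
these span all symmetric operators on $W$. The latter space has dimension
$(q+2)(q+4)/8>q$. So the span of $I,A_0,\ldots,A_q$ is not closed under
symmetrized products.
\end{proof}

\subsection{A Criterion in Terms of the Parameters}

For any strongly regular decomposition, let $P_c$ be the orthogonal projection of
$\one^\perp$ onto the $r_c$-eigenspace of $A_c$, and put $\delta_c=r_c-s_c$. On
$\one^\perp$ we have $A_c-s_cI=\delta_cP_c$. If
\begin{equation}\label{eq:additive}
s_+=s_1+\cdots+s_e,
\end{equation}
then summation gives
\begin{equation}\label{eq:projectors}
\delta_1P_1+\cdots+\delta_eP_e=\delta_+P_+.
\end{equation}
By Lemma \ref{lem:spectrum}, condition \eqref{eq:additive} holds whenever there is
a uniform partition.\\

\begin{lemma}\label{lem:ratio}
Suppose that \eqref{eq:additive} holds and that
$\delta_1=\cdots=\delta_e=\delta$. If the decomposition is commutative, then
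$\delta_+/\delta$ is an integer.
\end{lemma}

\begin{proof}
Commuting projections are simultaneously diagonalizable, so their sum has integer
eigenvalues. By \eqref{eq:projectors}, one of these eigenvalues is
$\delta_+/\delta$.
\end{proof}

\vspace{3mm}
In Corollary \ref{cor:main}, this ratio is $2q/(q+2)$, which lies strictly between
$1$ and $2$. Thus no decomposition with those parameters is commutative, however
it is constructed.

\subsection{Special Case: Four Graphs}

Decompositions into at most three strongly regular graphs are commutative
\cite{vandam}. For four graphs with a uniform partition, noncommutativity forces
one graph to be a union of cliques, as it is in \cite{mrk}.\\

\begin{theorem}\label{thm:four}
Let $(G_0,G_1,G_2,G_3)$ be a noncommutative strongly regular decomposition with a
uniform partition into $v$ classes of size $N$. Then
\begin{equation}
N=2v-1,\qquad h_1=h_2=h_3=N/3.
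\end{equation}
In particular, $G_0$ is a disjoint union of $v$ cliques, and the decomposition is
not primitive.
\end{theorem}

\begin{proof}
Write $h=h_+$ and $\beta=(v-1)N/(N-1)$. By \eqref{eq:eigs},
\begin{equation}\label{eq:delta}
\delta_c=\beta+h_c\,\frac{N-v}{N-1},\qquad c\in\{1,2,3,+\}.
\end{equation}
Let $W$ be the range of $P_+$. The terms on the left of \eqref{eq:projectors} are
positive semidefinite, so each $P_c$ vanishes on the kernel of $P_+$. Hence each
$P_c$ has its range in $W$, and
\begin{equation}\label{eq:onW}
\delta_1P_1+\delta_2P_2+\delta_3P_3=\delta_+I\quad\text{on }W.
\end{equation}

We use the normal form of a pair of orthogonal projections \cite{halmos}. It
splits $W$ into an orthogonal sum of subspaces that are invariant under $P_1$ and
$P_2$. Each summand is either a line, or a plane on which $P_1$ and $P_2$ have
rank one and do not commute. By \eqref{eq:onW}, the summands are also invariant
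under $P_3$. At least one of them is a plane, since otherwise the decomposition
would be commutative.

On such a plane $P_3$ is not a scalar, because \eqref{eq:onW} would then make
$P_1$ and $P_2$ commute. So $P_3$ has rank one there, and taking traces gives
\begin{equation*}
\delta_1+\delta_2+\delta_3=2\delta_+.
\end{equation*}
By \eqref{eq:delta}, the left side also equals $\delta_++2\beta$. Therefore
$\delta_+=2\beta$, and \eqref{eq:delta} gives
\begin{equation}\label{eq:forced}
h(N-v)=(v-1)N,\qquad \delta_c=\beta\,(1+h_c/h).
\end{equation}

The first equation can be written as $N(h-v+1)=hv$. It follows that $v<h+1$ and
\begin{equation*}
N-1=\frac{(h+1)(v-1)}{h-v+1},\qquad \delta_+=2\beta=\frac{2hv}{h+1}.
\end{equation*}
By Lemma \ref{lem:spectrum}, $\delta_+$ is an integer, so $h+1$ divides $2v$.
Since $v<h+1$, this means that $h+1=2v$. Substituting back, we find $N=h=2v-1$.
Thus $G_+$ contains every edge between different classes, and $G_0$ is the union
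of the cliques on the classes.

It remains to determine the $h_c$. On a summand of dimension one, \eqref{eq:onW}
and \eqref{eq:forced} would give $\sum_{c\in C}(1+h_c/h)=2$ for some
$C\subseteq\{1,2,3\}$. This is impossible, because each term lies strictly
between $1$ and $2$. All summands are therefore planes, and $f_c=f_+/2$ for
$c=1,2,3$. By \eqref{eq:mult} and \eqref{eq:forced}, this says that
$h_c/(1+h_c/h)=h/4$. Hence $h_c=h/3=N/3$.
\end{proof}

\vspace{3mm}
Theorem \ref{thm:four}, the result of \cite{vandam} on three graphs, and
Corollary \ref{cor:main} with $q=4$ together determine the minimum.\\

\begin{corollary}
The least number of graphs in a primitive noncommutative strongly regular
decomposition with a uniform partition is five.\hfill$\blacksquare$
\end{corollary}

\section{Conclusions}

We have shown that a complete graph can be decomposed into primitive strongly
regular graphs whose adjacency matrices do not commute. There are infinitely many
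such decompositions with $2^j+1$ graphs, and with $2^j+3$ graphs, for every
$j\geq 2$. Those in the first family are not Jordan schemes, and their parameters
are not shared by any commutative decomposition. The lifting theorem applies to
any seed, so further small examples would give further infinite families.\\

Our proof that five graphs are necessary assumes a uniform partition. Without
this assumption, the least number of graphs in a primitive noncommutative
decomposition is either four or five, and we have not decided which.

\end{document}
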